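\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{que*}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\id}{id}
\let\geq\geqslant
\let\leq\leqslant

\begin{document}

\title[The lattice criterion for branched coverings]{A short proof of the lattice criterion\\ for branched coverings of $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $M$ and $N$ be closed connected oriented PL $4$-manifolds, where $N$ can be built without $1$- and $3$-handles. Bais, Piergallini and Zuddas proved that, for $d\geq4$, $M$ is a $d$-fold branched covering of $N$ exactly when the rescaled intersection lattice $d\cdot I_N$ embeds isometrically in $I_M$. We give a shorter proof, with the same control on the branch set, by taking the covering to be trivial over the $0$-handle. The argument also shows that it suffices to exclude either the $1$-handles or the $3$-handles.
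\end{abstract}

\maketitle

\section{Introduction}

The representation of closed oriented PL manifolds as branched coverings of spheres goes back to Alexander \cite{A}. In low dimensions, both the degree and the branch set can be controlled. Three sheets and a branch knot suffice in dimension three, by the work of Hilden \cite{Hi}, Hirsch \cite{Hir} and Montesinos \cite{M}. In dimension four, the theorems of Piergallini \cite{P} and Iori--Piergallini \cite{IP} provide, for every closed connected oriented $M$ and every $d\geq4$, a $d$-fold branched covering $M\to S^4$ with the following property.
\begin{itemize}
\item[$(*)$] The covering is simple and its branch set is a locally flat PL surface, which is embedded if $d\geq5$ and immersed with at most transversal double points if $d=4$.
\end{itemize}

Over other bases the intersection form is an obstruction, and one is led to ask whether it is the only one.

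\begin{que*}
For which $4$-manifolds $N$ does the intersection lattice $I_M$ decide whether $M$ is a $d$-fold branched covering of $N$?
\end{que*}

Piergallini and Zuddas \cite{PZ21} characterized the branched coverings of connected sums of copies of $\CP^2$ and $\overline{\CP}{}^2$, and of copies of $S^2\times S^2$. Bais, Piergallini and Zuddas \cite[Theorem A]{BPZ26} then obtained the following criterion, which applies for example to the K3 surface. The purpose of this note is to give a simpler proof of it.

\begin{thm}[Bais--Piergallini--Zuddas]\label{thmA}
Let $d\geq4$, and let $M$ and $N$ be closed connected oriented PL $4$-manifolds. Assume that some handle decomposition of $N$ has neither $1$-handles nor $3$-handles. Then the following are equivalent:
\begin{enumerate}
\item there is a $d$-fold branched covering $M\to N$;
\item there is an isometric embedding $d\cdot I_N\hookrightarrow I_M$;
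\item there is a $d$-fold branched covering $M\to N$ satisfying $(*)$.
\end{enumerate}
\end{thm}

The proof in \cite{BPZ26} covers the $0$-handle of $N$ by a single $4$-ball, branching over $d-1$ disks, in such a way that each attaching circle has connected preimage. This choice has two costs. First, the lifted link has to be realized as the intersection of a $3$-sphere with a plumbing of surfaces in $M$, which requires a Morse-theoretic lemma on band moves. Second, the covering induced over the boundary of the $4$-handle has to be shown to be null-cobordant, by means of a surface drawn in a surgery diagram. The null-cobordism must then be made ribbon by a lemma from \cite{BPZ25}.

Both steps disappear if one does not branch over the $0$-handle at all. We cover it by $d$ disjoint balls in $M$, each carrying a copy of the attaching link. The lattice embedding says that the $d$ copies of the attaching circles bound surfaces whose intersection numbers all vanish, so these surfaces can be made disjoint and framed. Each of them covers the core of a $2$-handle like a classical Riemann surface, with $d$ sheets glued along disjoint slits. On the boundary of the $4$-handle the slits become disjoint annuli, and these annuli are already the required ribbon surface.

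Apart from standard facts about handles and surfaces, the only inputs are the existence theorems over $S^4$ recalled above and their relative version, due to Piergallini and Zuddas \cite{PZ19} (Theorem \ref{thm:pz} below). The latter concerns coverings of $B^4$ only, and the proof in \cite{BPZ26} rests on it as well. We do not reprove these results. Some input of this kind is to be expected, since the case $N=S^4$ of Theorem \ref{thmA} is precisely the result of \cite{P,IP}. No statement from \cite{BPZ26} or \cite{BPZ25} is needed beyond this common input.

Several ingredients have antecedents. The plan of using product coverings over the $2$-handles and applying \cite{PZ19} to the rest comes from \cite{PZ21,BPZ26}. Fillings by ribbon annuli occur in \cite{PZ21}, for coverings between disk bundles. Starting from an unbranched covering over a ball is in the spirit of Edmonds' deformation theorems in dimensions two and three \cite{E2,E3}. What is new here is the use of this starting point for an arbitrary attaching link, through Lemma \ref{lem:surfaces}.

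Since nothing is branched near the $0$-handle, a few more lines give a stronger statement.

\begin{thm}\label{thmB}
Theorem \ref{thmA} remains true if one only assumes that $N$ has a handle decomposition without $1$-handles, or one without $3$-handles.
\end{thm}

Sections \ref{sec:bc}, \ref{sec:forms} and \ref{sec:fill} collect the definitions and three elementary lemmas. Theorem \ref{thmA} is proved in Section \ref{sec:A} and Theorem \ref{thmB} in Section \ref{sec:B}.

\subsection*{Notation and conventions}
Manifolds and maps are PL and submanifolds are locally flat. As the PL and smooth categories agree in dimension at most four, we freely use transversality and tubular neighborhoods; see \cite{GS} for background. Branched coverings between oriented manifolds are understood to preserve the orientation.

A \textsl{framed surface} in an oriented $4$-manifold is a compact oriented properly embedded surface $C$, together with an orientation-preserving identification of a tubular neighborhood with $C\times D^2$. Its boundary is an oriented framed link. Disjoint framed surfaces are given disjoint tubular neighborhoods.

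\section{Branched coverings}\label{sec:bc}

A \textsl{$d$-fold branched covering} is a non-degenerate PL map between compact manifolds of the same dimension which is an ordinary $d$-fold covering away from a codimension two subpolyhedron of the base. The smallest such subpolyhedron is the \textsl{branch set}. The covering is \textsl{simple} if each meridian of the branch set permutes the sheets by a transposition.

All the coverings that we construct by hand come from the classical cut-and-paste procedure.

\begin{definition}
Let $P$ be a compact manifold and $F\subset P$ a compact two-sided hypersurface, meeting $\partial P$ transversally in a possibly empty part of $\partial F$. Suppose that the closure $E$ of $\partial F\setminus\partial P$ is a proper codimension two submanifold of $P$, and label each component of $F$ by a transposition in the symmetric group $S_d$. Take $d$ copies of $P$, the \textsl{sheets}, and cut them along $F$. Along a component labeled $\tau$, glue each side of the cut in the $k$-th sheet to the opposite side in the $\tau(k)$-th sheet. The projection of the resulting manifold to $P$ is the \textsl{covering slit along $F$}.
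\end{definition}

This is a simple $d$-fold covering with branch set $E$. Its restriction over $\partial P$ is the covering slit along $F\cap\partial P$. Its total space is connected if $P\setminus F$ is connected and the labels generate $S_d$.

\begin{lemma}\label{lem:disk}
Let $\Sigma$ be a compact connected oriented surface with $d\geq2$ boundary components, each identified with $\partial D^2$ preserving the orientation. These identifications extend to a covering $\Sigma\to D^2$ slit along disjoint arcs in $\Int D^2$, whose labels generate $S_d$, such that the $k$-th boundary component lies in the $k$-th sheet.
\end{lemma}

\begin{proof}
Let $g$ be the genus of $\Sigma$. Take $d-1$ arcs labeled $(1\;2),(1\;3),\dots,(1\;d)$ and $g$ further arcs labeled $(1\;2)$. The covering slit along them is a connected oriented surface with one boundary circle in each sheet. Its Euler characteristic is
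\[d-2(d-1+g)=2-2g-d=\chi(\Sigma).\]
By the classification of surfaces, the given identification of its boundary with $\partial\Sigma$ extends to a homeomorphism onto $\Sigma$.
\end{proof}

\section{Intersection forms}\label{sec:forms}

For a closed oriented $4$-manifold $M$, the lattice $I_M$ is $H_2(M;\Z)$ modulo torsion, with the intersection product. An \textsl{isometric embedding} $d\cdot I_N\hookrightarrow I_M$ is an injective homomorphism $\varphi\colon I_N\to I_M$ such that
\[\varphi(\alpha)\cdot\varphi(\beta)=d\,(\alpha\cdot\beta)\quad\text{for all }\alpha,\beta\in I_N.\]
The necessity of the lattice condition is a classical observation, going back to Hopf \cite{Ho}.

\begin{lemma}\label{lem:nec}
A map $p\colon M\to N$ of degree $d\geq1$ between closed connected oriented $4$-manifolds induces an isometric embedding $d\cdot I_N\hookrightarrow I_M$.
\end{lemma}

\begin{proof}
For $a,b\in H^2(N;\Z)$ we have $\langle p^*a\smile p^*b,[M]\rangle=d\,\langle a\smile b,[N]\rangle$. Modulo torsion the cup product pairing is non-degenerate, so $p^*$ is injective modulo torsion. Now apply Poincar\'e duality.
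\end{proof}

\section{Fillability of coverings of the $3$-sphere}\label{sec:fill}

A properly embedded surface in $B^4$ is \textsl{ribbon} if, after an isotopy, the radius is a Morse function on it with no interior local maxima.

\begin{definition}
A simple branched covering of $S^3$ is \textsl{ribbon fillable} if it is the restriction to the boundary of a simple covering of $B^4$ branched over a ribbon surface.
\end{definition}

The next statement is the case of one boundary component of \cite[Theorem 1.2]{PZ19}, in the form in which that theorem is recalled in \cite{BPZ25}.

\begin{theorem}[Piergallini--Zuddas]\label{thm:pz}
Let $W$ be a compact connected oriented PL $4$-manifold with non-empty connected boundary, and let $d\geq4$. Every ribbon fillable simple $d$-fold covering $\partial W\to S^3$ extends to a $d$-fold branched covering $W\to B^4$ which has a proper branch surface and satisfies $(*)$.
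\end{theorem}

We will apply it to the following coverings.

\begin{lemma}\label{lem:annuli}
Let $Y\to S^3$ be the covering slit along a family $F$ of disjoint annuli, whose labels generate $S_d$. Then $Y$ is connected and the covering is ribbon fillable.
\end{lemma}

\begin{proof}
The complement $S^3\setminus F$ is connected by Alexander duality, hence so is $Y$. Push the interior of $F$ radially into $B^4$. The result is a ribbon surface $F'$, with one minimum and one saddle for each annulus. The region swept out is a hypersurface $T\subset B^4$, bounded by $F\cup F'$, with one component for each annulus. Label $T$ accordingly. The covering of $B^4$ slit along $T$ has branch set $F'$ and restricts to $Y\to S^3$.
\end{proof}

\section{Proof of Theorem \ref{thmA}}\label{sec:A}

The lattice embedding is used only in the next lemma. Given a $4$-ball $Q\subset N$, choose $d$ orientation-preserving embeddings of $Q$ in $M$ with disjoint images. For $A\subset Q$, write $A^{(k)}$ for the image of $A$ under the $k$-th embedding, and put
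\[M_0=M\setminus\Int\bigl(Q^{(1)}\cup\dots\cup Q^{(d)}\bigr).\]

\begin{lemma}\label{lem:surfaces}
Suppose that there is an isometric embedding $\varphi\colon d\cdot I_N\hookrightarrow I_M$. Let $C_1,\dots,C_n\subset N\setminus\Int Q$ be disjoint framed surfaces, with non-empty boundaries $L_1,\dots,L_n$. Then there are disjoint connected framed surfaces $\Sigma_1,\dots,\Sigma_n\subset M_0$ such that, as oriented framed links,
\[\partial\Sigma_i=L_i^{(1)}\cup\dots\cup L_i^{(d)}.\]
\end{lemma}

\begin{proof}
Cap off $C_i$ with an oriented surface $F_i\subset Q$, and let $\alpha_i\in I_N$ be the class of $C_i\cup F_i$. Represent $\varphi(\alpha_i)$ by a closed oriented surface in $\Int M_0$. Add to it, for each $k$, a Seifert surface of $L_i^{(k)}$ pushed slightly into $M_0$, and join all the components by tubes. This gives a connected oriented surface $\Sigma_i\subset M_0$ with the required boundary. Since cycles contained in a ball are null-homologous, the closed surface $\Sigma_i\cup F_i^{(1)}\cup\dots\cup F_i^{(d)}$ represents $\varphi(\alpha_i)$.

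Compute intersection numbers of surfaces with boundary by pushing the boundary of the second one off along its framing. Then $C_i\cdot C_j=0$ for all $i$ and $j$, so $F_i\cdot F_j=\alpha_i\cdot\alpha_j$. Counting intersections inside and outside the $d$ balls, we get
\begin{equation}\label{eq:zero}
\Sigma_i\cdot\Sigma_j=\varphi(\alpha_i)\cdot\varphi(\alpha_j)-d\,(F_i\cdot F_j)=0
\end{equation}
for all $i$ and $j$, including $i=j$.

Put the surfaces in general position. For $i\neq j$, by \eqref{eq:zero} the points of $\Sigma_i\cap\Sigma_j$ come in pairs of opposite sign. Join the points of a pair by an arc in $\Sigma_j$ avoiding all other intersection points, and replace two small disks of $\Sigma_i$ at its ends by a thin tube around the arc. The new $\Sigma_i$ is still connected, oriented and embedded, with the same boundary and relative homology class, and two intersection points have gone. Repeating this makes the surfaces disjoint and preserves \eqref{eq:zero}.

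Finally, $\Sigma_i\cdot\Sigma_i$ is the normal Euler number of $\Sigma_i$ relative to the framing of its boundary. It vanishes and $\Sigma_i$ is connected, so the framing extends over $\Sigma_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Clearly (3) implies (1), and (1) implies (2) by Lemma \ref{lem:nec}. Assume (2), and write
\[N=X\cup B^4,\qquad X=Q\cup(C_1\times D^2)\cup\dots\cup(C_n\times D^2),\]
where $Q$ is the $0$-handle, the disks $C_i$ are the cores of the $2$-handles, and $B^4$ is the $4$-handle. If $n=0$, then $N=S^4$ and (3) is the theorem of \cite{P,IP}. So let $n\geq1$.

Apply Lemma \ref{lem:surfaces} to the cores, and consider the submanifold
\[U=Q^{(1)}\cup\dots\cup Q^{(d)}\cup(\Sigma_1\times D^2)\cup\dots\cup(\Sigma_n\times D^2)\subset M.\]
The boundary of $\Sigma_i$ consists of $d$ copies of $\partial C_i$, so Lemma \ref{lem:disk} provides a covering $p_i\colon\Sigma_i\to C_i$ slit along disjoint arcs in $\Int C_i$. Define
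\[q\colon U\longrightarrow X\]
to be the identification with $Q$ on each $Q^{(k)}$, and $p_i\times\id_{D^2}$ on each $\Sigma_i\times D^2$. These maps agree on the overlaps, because the framings do.

By construction, $q$ is the covering of $X$ slit along the $3$-balls $\gamma\times D^2$, where $\gamma$ runs over all the arcs. Its restriction over $\partial X=\partial B^4$ is therefore the covering slit along the disjoint annuli $\gamma\times\partial D^2$. By Lemma \ref{lem:annuli}, this restriction is ribbon fillable and $\partial U$ is connected.

The manifold $W=M\setminus\Int U$ is connected, since $U$ is built from handles of index at most two and paths in $M$ can be pushed off their cores. By Theorem \ref{thm:pz}, the restriction of $q$ to $\partial U=\partial W$ extends to a covering $q'\colon W\to B^4$ satisfying $(*)$. Then
\[p=q\cup q'\colon M\longrightarrow N\]
is a simple $d$-fold branched covering, which preserves the orientation because it does so on $Q^{(1)}$. Its branch set is the proper surface of $q'$, capped off by the disjoint disks $\partial\gamma\times D^2$. Hence $p$ satisfies $(*)$.
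\end{proof}

\section{Proof of Theorem \ref{thmB}}\label{sec:B}

\begin{proof}[Proof of Theorem \ref{thmB}]
Again we only need to deduce (3) from (2). Turning the handle decomposition upside down if necessary, we assume that it has no $3$-handles. Then it has a single $4$-handle, and $N$ is simply connected. Let $N_1$ be the union of the $0$- and $1$-handles, and let $K_1,\dots,K_n$ be the cores of the $2$-handles. If $n=0$, then $N_1$ is a ball and $N=S^4$, so suppose that $n\geq1$.

The handlebody $N_1$ is a regular neighborhood of a graph. Since $N$ is simply connected, and homotopic embeddings of a graph in a $4$-manifold are isotopic, $N_1$ lies in the interior of a $4$-ball $Q\subset N$. Moving $Q$ by an isotopy supported in $N\setminus N_1$, we arrange that it misses a point of each $K_i$ and that $\partial Q$ is transversal to each $K_i$. After making the $2$-handles thinner, we may assume that $Q$ meets $K_i\times D^2$ in $(K_i\cap Q)\times D^2$.

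Apply Lemma \ref{lem:surfaces} to the framed surfaces $C_i=K_i\setminus\Int Q$, and put
\[\widehat\Sigma_i=\Sigma_i\cup(K_i\cap Q)^{(1)}\cup\dots\cup(K_i\cap Q)^{(d)}.\]
Every component of $K_i\cap Q$ meets $\partial Q$, because $K_i$ is connected and not contained in $Q$. So the $\widehat\Sigma_i$ are disjoint connected framed surfaces in $M\setminus\Int\bigl(N_1^{(1)}\cup\dots\cup N_1^{(d)}\bigr)$, and $\partial\widehat\Sigma_i$ consists of the $d$ copies of the framed attaching circle $\partial K_i$. The proof of Theorem \ref{thmA} now applies unchanged from the definition of $U$ onwards, with $N_1$, $K_i$ and $\widehat\Sigma_i$ in place of $Q$, $C_i$ and $\Sigma_i$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} J.~W. Alexander, \textsl{Note on Riemann spaces}, Bull. Amer. Math. Soc. \textbf{26} (1920), 370--372.

\bibitem{BPZ25} V. Bais, R. Piergallini and D. Zuddas, \textsl{Branched covering representation of non-orientable $4$-manifolds}, arXiv:2509.09319.

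\bibitem{BPZ26} V. Bais, R. Piergallini and D. Zuddas, \textsl{Branched coverings of simply connected $4$-manifolds}, arXiv:2605.26337.

\bibitem{E2} A.~L. Edmonds, \textsl{Deformation of maps to branched coverings in dimension two}, Ann. of Math. \textbf{110} (1979), 113--125.

\bibitem{E3} A.~L. Edmonds, \textsl{Deformation of maps to branched coverings in dimension three}, Math. Ann. \textbf{245} (1979), 273--279.

\bibitem{GS} R.~E. Gompf and A.~I. Stipsicz, \textsl{$4$-manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem{Hi} H.~M. Hilden, \textsl{Every closed orientable $3$-manifold is a $3$-fold branched covering space of $S^3$}, Bull. Amer. Math. Soc. \textbf{80} (1974), 1243--1244.

\bibitem{Hir} U. Hirsch, \textsl{\"Uber offene Abbildungen auf die $3$-Sph\"are}, Math. Z. \textbf{140} (1974), 203--230.

\bibitem{Ho} H. Hopf, \textsl{Zur Algebra der Abbildungen von Mannigfaltigkeiten}, J. Reine Angew. Math. \textbf{163} (1930), 71--88.

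\bibitem{IP} M. Iori and R. Piergallini, \textsl{$4$-manifolds as covers of the $4$-sphere branched over non-singular surfaces}, Geom. Topol. \textbf{6} (2002), 393--401.

\bibitem{M} J.~M. Montesinos, \textsl{A representation of closed orientable $3$-manifolds as $3$-fold branched coverings of $S^3$}, Bull. Amer. Math. Soc. \textbf{80} (1974), 845--846.

\bibitem{P} R. Piergallini, \textsl{Four-manifolds as $4$-fold branched covers of $S^4$}, Topology \textbf{34} (1995), 497--508.

\bibitem{PZ19} R. Piergallini and D. Zuddas, \textsl{On branched covering representation of $4$-manifolds}, J. London Math. Soc. \textbf{100} (2019), 1--16.

\bibitem{PZ21} R. Piergallini and D. Zuddas, \textsl{Branched coverings of $\CP^2$ and other basic $4$-manifolds}, Bull. London Math. Soc. \textbf{53} (2021), 825--842.

\end{thebibliography}

\end{document}
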